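# Domain Growth in the Reaction A + B → inert with Drift and Exclusion

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider two-species annihilation on the line, with equal initial concentrations, a common drift, and exclusion between like particles. Simulations have been taken to show that the mean domain length grows as $t^{7/12}$, while a scaling argument suggests $t^{2/3}$. We prove that it is asymptotic to $\kappa^{-1}(\rho t^2)^{1/3}$, where $\rho$ is the initial density and $\kappa$ does not depend on $\rho$. We also find the joint limit law of the length, the particle number and the internal profile of a typical domain. The main work is to show that domains too small to be seen in a continuum description make up a vanishing fraction of all domains.

## 1 Introduction

In one dimension, the reaction A + B → 0 sorts an initially random mixture into alternating single-species domains [1]. Without a drift the concentration decays as $t^{-1/4}$ [2]. The domains then grow diffusively, and their geometry was analyzed by Leyvraz and Redner [3].

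A common drift changes this when like particles exclude each other [4]. A region of length $L$ retains about $\sqrt L$ particles of its majority species. Exclusion slows them by an amount comparable to their density, so one guesses that

$$\frac{dL}{dt}\sim L^{-1/2},\qquad L\sim t^{2/3}. \tag{1}$$

This argument is due to Ispolatov, Krapivsky and Redner [5], who based it on the inviscid Burgers equation and mass balance at the interfaces.

Janowsky [6] instead measured a mean domain length $\langle L\rangle_t\sim t^{7/12}$, supported it with a scaling relation, and found no scaling form for the profile within a domain. Shafrir and ben-Avraham [7] tested the two exponents with a coarse-grained algorithm on $2^{27}$ sites and decided in favor of $7/12$. Related models have recently been studied by Park and Thompson [8]. We know of no proof of either exponent.

Even a rigorous continuum limit on the scale (1) would not decide the question. The mean length is essentially the reciprocal of the *number* of domains per site, and a domain of one particle counts as much as a large one. The exponent $7/12$ would result if small domains outnumbered large ones by a factor $t^{1/12}$. We show that this does not happen.

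The model is that of [6], on $\mathbb Z$. Initially the sites are independent, and each holds an A with probability $\rho/2$, a B with probability $\rho/2$, and otherwise nothing, where $0<\rho\le1$. Each site has a Poisson clock of rate one. When it rings, the particle there tries to move one step to the right. It is blocked by a like particle and annihilates with an unlike one.

A *domain* is a maximal run of like particles, and its length $L$ is the distance between the two unlike particles that enclose it. A *wall* is a pair of consecutive particles of opposite species, and $n(t)$ is the mean number of walls per site. Averages over domains give every domain the same weight; that is, they are Palm averages.

**Theorem 1.** *There is a constant $\kappa\in(0,\infty)$, independent of $\rho$, such that as $t\to\infty$*

$$(\rho t^2)^{1/3}\,n(t)\to\kappa,\qquad \frac{\langle L\rangle_t}{(\rho t^2)^{1/3}}\to\frac1\kappa . \tag{2}$$

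To describe the limit, let $W$ be a standard two-sided Brownian motion and let $H$ be the viscosity solution, constructed in Section 2, of

$$\partial_tH=\partial_xH\,|\partial_xH|,\qquad H(\cdot,0)=W. \tag{3}$$

For a domain, let $M$ be its number of particles. For $0\le y\le 1$, let $F(y)$ be the fraction of them within distance $yL$ of the enclosing particle on the left.

**Theorem 2.** *Almost surely, the local extrema of $H_1=H(\cdot,1)$ form a locally finite set $\mathcal X$, and $H_1$ is strictly monotone between them. The intensity of $\mathcal X$ is $\kappa$. For a typical domain at time $t$,*

$$\left(\frac{L}{(\rho t^2)^{1/3}},\ \frac{M}{(\rho^2t)^{1/3}},\ F\right)\Rightarrow\left(x'-x,\ |H_1(x')-H_1(x)|,\ y\mapsto\frac{H_1(x+y(x'-x))-H_1(x)}{H_1(x')-H_1(x)}\right), \tag{4}$$

*where $x<x'$ is a typical pair of consecutive points of $\mathcal X$. The last coordinate carries the uniform norm.*

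For convex equations with Brownian data, such as the Burgers equation, detailed statistics follow from a variational formula [9, 10]. Equation (3) is not convex. We use instead that it smooths its data while carrying information in only one direction.

Sections 2 and 3 provide the tools. Section 4 shows that the flux past a point is extremely unlikely to stay small. Section 5 turns this into a count of the walls, and Section 6 completes the proofs.

A probability is called *negligible* if it is $O(\varepsilon^p)$ for every $p$ as $\varepsilon\to0$, or $O(T^{-p})$ for every $p$ as $T\to\infty$. Constants $c,C$ may depend on $\rho$.

## 2 The continuum equation

For bounded uniformly continuous $f$, the equation $u_t=u_x|u_x|$ has a unique viscosity solution $S_tf$ in the same class [11]. The semigroup $S_t$ preserves order and commutes with translations, addition of constants and change of sign. It is therefore a contraction in the supremum norm and preserves moduli of continuity. Since $-(p^-)^2\le p|p|\le(p^+)^2$, the Hopf–Lax formula gives

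$$\inf_{y\ge x}\Big[f(y)+\frac{(y-x)^2}{4t}\Big]\le S_tf(x)\le\sup_{y\ge x}\Big[f(y)-\frac{(y-x)^2}{4t}\Big], \tag{5}$$

with equality on the right when $f$ is nondecreasing.

Let $\operatorname{Alt}(f;I)$ be the supremum of the $k$ for which there are points $x_0<\dots<x_k$ in $I$ whose increments $f(x_i)-f(x_{i-1})$ are nonzero and alternate in sign. For continuous nonconstant $f$, this is the number of monotone pieces. Any given alternating sequence survives small uniform perturbations of $f$.

**Lemma 1.** *Let $f,g$ be bounded and uniformly continuous.*

*(a) Suppose both have Lipschitz constant $V/2$. If $f=g$ on $[x,x+Vt]$, then $S_tf(x)=S_tg(x)$. Moreover $\operatorname{Alt}(S_tf;[0,\infty))\le\operatorname{Alt}(f;[0,\infty))$.*

*(b) Suppose $|f|,|g|\le b$. Then $S_tf$ has Lipschitz constant $\sqrt{2b/t}$. If $f=g$ on $[x,x+6\sqrt{bt}\,]$, then $S_tf(x)=S_tg(x)$.*

*Proof.* (a) Consider the difference scheme

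$$U_j\mapsto U_j+\Delta t\,p_j|p_j|,\qquad p_j=(U_{j+1}-U_j)/\Delta x,\qquad \Delta x=V\Delta t.$$

It is consistent, and monotone for $|p_j|\le V/2$, so it converges uniformly to $S_tf$ [12]. It has the stated domain of dependence. The new $U_j$ is the value of the old linear interpolant at a point of the $j$th cell, so a step creates no new alternations. Both facts pass to the limit.

(b) We use the homogeneity argument of Bénilan and Crandall [13]. By approximation we may take $f,g$ Lipschitz. The identity $S_t(\lambda f)=\lambda S_{\lambda t}f$ and contraction give $\|S_{\lambda t}f-S_tf\|_\infty\le2(\lambda-1)b$ for $\lambda>1$. Hence $u_x^2=|u_t|\le2b/t$ almost everywhere. Now apply (a) on successive short time intervals, and note that $\int_0^t2\sqrt{2b/s}\,ds<6\sqrt{bt}$. ∎

In particular, $S_tf(x)$ depends only on the values of $f$ on $[x,\infty)$.

Now let $f$ be continuous with sublinear growth. Write $f^R$ for its restriction to $[-R,R]$, extended by constants. For large $R$,

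$$144\,t\sup_{|y|\le2r}|f(y)-f(0)|\le r^2\qquad\text{for all }r\ge R. \tag{6}$$

Apply Lemma 1(b) to $f^r$ and $f^{r'}$ with $r\le r'\le2r$. Under (6), all the truncations $f^r$ with $r\ge R$ then give the same solution on $[-R,R/2]\times[0,t]$. This defines $S_tf$. The position of the left cutoff is irrelevant, so the definition commutes with translations.

Set $H(x,t)=S_tW(x)$. It has the following properties:

- The law of $H(x+\cdot,\cdot)-W(x)$ does not depend on $x$.
- The function $H(x,\cdot)-W(x)$ is determined by the increments of $W$ to the right of $x$.
- For $a>0$, the field $a^{-1}H(a^2x,a^3t)$ has the same law as $H$.

By Gaussian tail bounds, $W$ satisfies (6) with $R=Kt^{2/3}$ except with probability $Ce^{-cK^3}$. Take $K=\log(1/\varepsilon)$. Outside an event of negligible probability, for all $x,y\in[-2,2]$,

$$|H(x,1)-H(y,1)|\le K|x-y|, \tag{7}$$

$$|H(x,t)-H(y,t)|\le K\sqrt r\qquad\text{if } 0\le t\le1,\quad |x-y|\le r,\quad \varepsilon^3\le r\le1. \tag{8}$$

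Indeed, $H=S_tW^K$ in this region. Lemma 1(b) gives (7), and the modulus of continuity of $W^K$ gives (8).

## 3 Motion of the particles on large scales

Assign charge $+1$ to A and $-1$ to B. Define a height function by $h_0(0)=0$, with $h(x)-h(x-1)$ equal to the charge at $x$. Checking cases shows that a ring at $x$ acts by

$$h(x)\leftarrow\operatorname{median}\{h(x-1),\ h(x+1)-1,\ h(x+1)+1\}. \tag{9}$$

Height functions driven by the same clocks therefore stay ordered, and the range of $h$ never grows. The height at the site of a particle, which we call its *level*, is constant throughout its life.

Fix a large time $T$ and put

$$\ell=(\rho T^2)^{1/3},\qquad m=(\rho^2T)^{1/3}=\ell^2/T=\sqrt{\rho\ell},\qquad h^T(x,t)=\frac{h_{tT}(tT+x\ell)}{m},$$

with linear interpolation. We call $x,t,h^T$ the *scaled* variables. Let $\theta=T^{-1/10}$. In scaled variables all rounding errors are $o(\theta)$.

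### The delay caused by exclusion

Fill all sites $\le y$ with one species at time $s$, and run this system with the same clocks. Let $Z^y_j(t)$ be the position of its $j$th particle from the right. Given any deterministic set of at most $T$ starting times $s$, outside an event of negligible probability

$$\big|Z_j^y(t)-y-(t-s)+2\sqrt{j(t-s)}\big|\le T^{0.55}\qquad(|y|\le20T,\ \ j\le T^{0.52},\ \ s\le t\le T). \tag{10}$$

To see this, let $\Gamma$ be the time that particle $j$ needs for $i\ge j$ jumps. It is distributed as the largest eigenvalue of a complex Wishart matrix with parameters $i,j$ [14]. The upper and lower tail bounds of [15] for that eigenvalue imply

$$P\big(|\Gamma-(\sqrt i+\sqrt j)^2|>r\sqrt i\,\big)\le Ce^{-cr},\qquad1\le r\le\sqrt i.$$

Take $r=T^{0.01}$ and a union bound over $y,s,j$ and $T^{0.52}\le i\le2T$. This gives (10) for $t-s\ge5T^{0.52}$, and shorter times follow by monotonicity. In scaled variables, (10) says that after time $u$ particle $j$ is within $o(\theta)$ of $y-2\sqrt{ju/m}$.

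Consider a wall present at time $T$. Let $X(t)<X'(t)$, $0\le t\le1$, be the scaled trajectories of its two particles. If the left particle is an A, define

$$D(s)=\max_{X(s)\le x\le X'(s)}h^T(x,s)-h^T(X(s),s).$$

If it is a B, use $-h^T$ instead.

**Lemma 2.** *Suppose (10) holds with starting time $sT$, and that $|X(s)|\le T^{1/4}$ and $D(s)\le T^{1/10}$. Then*

$$|X(t)-X(s)|\le2\sqrt{D(s)}+\theta\qquad\text{for } s\le t\le1.$$

*Proof.* We work in lattice units. Let the left particle be an A of level $k$, at site $y$ at time $sT$, and put $d=mD(s)$. Consider the group consisting of this particle and all A's between the two particles of the wall at that time. The B of the wall survives, so members of the group can be blocked only by other members.

For $0\le i\le d$, let $Y_i$ be the position of the leftmost living member of level $k+d-i$, or $+\infty$ if there is none. We claim that $Y_i\ge Z^y_{i+1}$ at all times. This holds initially, and $Y_i$ never decreases.

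At a first violation, both would be at some site $z$, with $Z^y_{i+1}$ jumping and the A blocked. The blocker is a member one level higher. Hence $i\ge1$ and $Z_i^y\le Y_{i-1}\le z+1$, so $Z^y_{i+1}$ is blocked as well. This contradiction proves the claim.

Our particle is $Y_d$, so it lies between $Z^y_{d+1}$ and the free particle $Z_1^y$. Now apply (10). ∎

### Comparison with the continuum equation

Hamilton–Jacobi limits of monotone height dynamics are familiar [16, 17]. We need one at vanishing density and with a strong probability bound. The proof adapts the error analysis of monotone schemes [12].

**Proposition 3.** *Let $\delta=1/2000$. For each $T$ the particle system can be coupled with $W$ so that, outside an event of negligible probability,*

$$|h^T(x,t)-H(x,t)|\le T^{-\delta}\qquad\text{for }|x|\le T^{1/4},\ 0\le t\le1. \tag{11}$$

*Proof.* Delete the particles initially outside $[-10T,10T]$, and replace $W$ by $f=W^{10T/\ell}$. Outside an event of negligible probability, neither change affects (11). For the particles this is because influence spreads at most at Poisson rate one, and for $H$ it follows from (6). By the Komlós–Major–Tusnády coupling [18] we may assume that $|h^T(\cdot,0)-f|\le\theta$ everywhere.

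Discarding further negligible events, we assume that the particles stay in $[-10T,12T]$, that the heights have range at most $T^{0.51}$, and that

$$|f(x)-f(y)|\le K(|x-y|^{1/3}+|x-y|),\qquad K=\log T.$$

The solution $U(x,t)=S_tf(x)$ inherits this spatial modulus. By (5) it also satisfies

$$|U(z)-U(z')|\le CK^2\big(|z-z'|^{1/5}+|z-z'|\big),\qquad z,z'\in\mathbb R\times[0,\infty). \tag{12}$$

Put $\alpha=T^{-1/100}$ and $\tau=\alpha^3$, so that $\theta=\alpha^{10}$. Assume (10) for the scaled starting times $s\in\tau\mathbb Z\cap[0,1]$.

*Step 1: two upper bounds.* Let $s$ be such a time, let $g=h^T(\cdot,s)$, and let $0<u\le1-s$. The first bound is

$$h^T(x,s+u)\le\sup_{y\ge x-\theta}\Big[g(y)-\frac{((y-x-\theta)^+)^2}{4u}\Big]+\theta. \tag{13}$$

The second assumes that $g(w)\le k+((w-y-3\theta)^+)^2/(4u)$ for all $w\ge y$, and states that

$$h^T(x,s+u)\le k+\frac{(y-x+\theta)^2}{4u}+\theta\qquad\text{for }y-1\le x\le y. \tag{14}$$

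Both are trivial outside the lattice interval $[-15T,15T]$, where $h$ is constant.

For (13), note from (9) that changing the heights to the left of a site $y_0$ has no effect at sites $\ge Z_1^{y_0}$. We may therefore fill the sites $\le y_0$ with A's, keeping $h(y_0)$ fixed. Then $h$ lies below the nondecreasing function $\max_{y\ge y_0}[h(y)-(y-\cdot)^+]$.

On nondecreasing functions, (9) reads $h(x)\leftarrow\max\{h(x-1),h(x+1)-1\}$. This rule commutes with maxima, which is the envelope property of [16]. At a later time, the height at a site $x\ge Z_1^{y_0}$ is thus at most

$$\max_{y\ge y_0}\,[h(y)-\xi^y(x)],\qquad \xi^y(x)=\#\{j:Z^y_j>x\}.$$

Terms with $\xi^y(x)\ge T^{0.52}-1$ lie below the range of $h$ and can be dropped. So can terms with $y>20T$, since $h$ is constant there and $\xi^y$ increases with $y$. Taking $y_0$ at scaled position $x-\theta$ and using (10) gives (13).

For (14), bound $h$ above by the following configuration. It has B's on all sites up to $y$, and scaled height $k$, rounded up, at $y$. It has A's at the points $w_1<w_2<\cdots$ to the right of $y$ where $h$ first exceeds that height by $1,2,\dots$.

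By hypothesis, $w_j\ge y+3\theta+2\sqrt{ju/m}$. By the envelope property, the leftmost A is at $\min_jZ_j^{w_j}$ until the two species meet. By (10) it stays to the right of $y+2\theta$, while the leading B stays to the left of $y+\theta$. So they do not meet, and the scaled height at $x$ is $k+\xi^y(x)/m$ up to rounding. Now (10) gives (14), unless the right side of (14) exceeds the range of $h^T$, in which case there is nothing to prove.

*Step 2: parabolas.* Suppose that $|p|\le2\alpha^{-1/2}$ and $g(w)\le a+p(w-x)+(w-x)^2/\alpha$ for all $w$. We claim that

$$h^T(x,s+\tau)\le a+\tau p|p|+C\alpha^4. \tag{15}$$

If $p\ge-12\theta/\alpha$, then (13) gives the bound

$$a+\frac{\tau(p^+)^2}{1-8\tau/\alpha}+|p|\theta+\frac{2\theta^2}{\alpha}+\theta,$$

which implies (15).

If $p<-12\theta/\alpha$, take $y=x+2|p|\tau$. The value of the parabola at $y$ is $k=a-2p^2\tau+4p^2\tau^2/\alpha$. For $v\ge0$, its value at $y+v$ is at most

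$$k+\frac{v(v-6\theta)}{\alpha}\le k+\frac{((v-3\theta)^+)^2}{4\tau}.$$

So (14) gives the bound $k+(2|p|\tau+\theta)^2/(4\tau)+\theta$, which again implies (15).

*Step 3: induction.* Define

$$\psi(z)=\min_{z'\in\mathbb R\times[0,\infty)}\big[U(z')+|z-z'|^2/\alpha\big].$$

By (12), a minimizer satisfies $|z-z'|\le\sqrt\alpha$, and $0\le U-\psi\le CK^2\alpha^{1/10}$.

Let $z=(x,t)$ with $t>\sqrt\alpha$, and put $(p,q)=2(z-z')/\alpha$. Then $|p|\le2\alpha^{-1/2}$, and the supersolution property of $U$ at $z'$ gives $q\ge p|p|$. Using the same $z'$ as a competitor,

$$\psi(w,t-\tau)\le\psi(x,t)-q\tau+\frac{\tau^2}{\alpha}+p(w-x)+\frac{(w-x)^2}{\alpha}.$$

By (15), the quantity $\sup_x(h^T-\psi)$ thus grows by at most $C\alpha^4$ per time step, and by at most $C\alpha$ in total.

It remains to cover the initial interval and the times between grid points. Over any time $u\le2\sqrt\alpha$ following a grid time, (13) and the moduli of $U$ show that $\sup_x(h^T-U)$ grows by at most $CK^2\alpha^{1/10}$. Hence

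$$h^T\le U+CK^2\alpha^{1/10}\le U+T^{-\delta}.$$

Exchanging A and B gives the lower bound. ∎

## 4 The flux past a point

The quantity $H(x,t)-W(x)$ is the net charge that has crossed $x$ from right to left in the moving frame. Define

$$Q(\varepsilon)=P\Big(\max_{0\le t\le1}|H(0,t)|\le\varepsilon\Big),\qquad\Theta=\min_{0\le x\le1}\ \max_{0\le t\le1}|H(x,t)-W(x)|.$$

**Proposition 4.** *Both $Q(\varepsilon)$ and $P(\Theta\le\varepsilon)$ are negligible.*

*Proof.* Put $K=\log(1/\varepsilon)$, $s=(\varepsilon/K)^{3/2}$ and $\varepsilon'=3K\sqrt\varepsilon$. Outside an event of negligible probability, (7) and (8) hold, and so does (6) with $t=s$ and $R=Ks^{2/3}=\varepsilon$. If in addition $|H(0,t)|\le\varepsilon$ for all $t\le1$, then three events occur:

1. By (6), $|S_tW^\varepsilon(0)|\le\varepsilon$ for all $t\le s$.
2. By (8), $|H(2\varepsilon,t)-W(2\varepsilon)|\le\varepsilon+2K\sqrt{2\varepsilon}\le\varepsilon'$ for all $t\le1$.
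3. By (7), $|H(2\varepsilon,1)|\le3K\varepsilon$.

The first event depends only on $W$ on $[0,\varepsilon]$. By (6) and scaling, its probability is at most $Q(\varepsilon s^{-1/3})\le Q(\varepsilon')$, up to a negligible error. The second depends only on the increments of $W$ on $[2\varepsilon,\infty)$ and has probability at most $Q(\varepsilon')$.

For the third, write

$$H(2\varepsilon,1)=W(\varepsilon)+\big[W(2\varepsilon)-W(\varepsilon)\big]+\big[H(2\varepsilon,1)-W(2\varepsilon)\big].$$

Condition on the increments over $[0,\varepsilon]$ and $[2\varepsilon,\infty)$. This fixes the outer terms, while the middle term is still Gaussian with variance $\varepsilon$. The third event thus has conditional probability at most $6K\varepsilon/\sqrt{2\pi\varepsilon}\le\varepsilon'$. Therefore

$$Q(\varepsilon)\le\varepsilon'\,Q(\varepsilon')^2+\text{negligible}. \tag{16}$$

If $Q(\varepsilon)=O(\varepsilon^q)$, then (16) gives $Q(\varepsilon)=O(K^{2q+1}\varepsilon^{q+1/2})=O(\varepsilon^{q+1/3})$. Starting from $q=0$, we reach every power.

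Finally, use a grid of mesh $\varepsilon^3$ in $[0,1]$. By (8) and stationarity, $P(\Theta\le\varepsilon)\le2\varepsilon^{-3}Q(3\varepsilon)+\text{negligible}$. ∎

## 5 The number of domains

### An upper bound

Particles never change their order. At each scaled time $t$, the intervals $[X(t),X'(t)]$ belonging to different walls of time $T$ therefore have disjoint interiors. Let $N_T$ be the number of walls with $X(0)\in[0,1]$. Let $\Delta_T$ be the least value of $X'(0)-X(0)$ among them, with $\Delta_T=\infty$ if there are none.

**Proposition 5.** *For every $p$ and all large $T$,*

$$P(\Delta_T\le\varepsilon)\le C_p\varepsilon^p\quad\text{for }T^{-\delta}\le\varepsilon\le1,\qquad E\,N_T^p\le C_p.$$

*Proof.* We may take $\varepsilon$ small. Assume (8), (10) and (11), which together fail with probability $O(\varepsilon^p)$. Suppose that one of the walls has $X'(0)-X(0)\le\varepsilon$. Then $D(0)\le K\sqrt\varepsilon+2\varepsilon$, so Lemma 2 gives

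$$|X(t)-X(0)|\le r:=4\sqrt K\,\varepsilon^{1/4},\qquad0\le t\le1.$$

The level $h^T(X(t),t)$ is constant. Hence, by (8) and (11),

$$|H(X(0),t)-W(X(0))|\le K\sqrt r+2\varepsilon\le\varepsilon^{1/9}.$$

Thus $\Theta\le\varepsilon^{1/9}$, and Proposition 4 gives the first claim. The second follows because $N_T\le1+1/\Delta_T$ and $N_T\le\ell+1$. ∎

Let $\nu_T=\ell\,n(T)$ be the intensity of walls per unit scaled length. By the mass transport principle, a translation-invariant class of walls has the same intensity whether we locate its members by $X(0)$, $X(s)$ or $X(1)$. Proposition 5 therefore shows that $\nu_T$ is bounded. This already excludes the exponent $7/12$.

If $H(\cdot,1)$ has $k$ alternating increments in a bounded interval $J$, then so does $h^T(\cdot,1)$ once it is close enough to $H(\cdot,1)$. This forces at least $k-1$ walls. By (11) and Fatou's lemma,

$$E\big(\operatorname{Alt}(H(\cdot,1);J)-1\big)^+\le|J|\liminf_{T\to\infty}\nu_T<\infty. \tag{17}$$

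By scaling, almost surely $H(\cdot,s)$ is locally piecewise monotone for every rational $s>0$.

### The flux never stops

To find the constant, we must also exclude domains that were once large and then survive with very few particles. The following deterministic fact will do this.

**Lemma 6.** *Let $f$ be bounded and Lipschitz with $\operatorname{Alt}(f;[0,\infty))<\infty$, and let $u(x,t)=S_tf(x)$. If $u(0,\cdot)$ is constant on an interval $[t_1,t_2]$ with $t_1<t_2$, then it is constant on $[0,t_2]$.*

*Proof.* Take a counterexample for which $N=\operatorname{Alt}(f;[0,\infty))$ is minimal. Let $t_1>0$ be the left end of the maximal interval of constancy. Decrease $t_2$ slightly, so that constancy continues beyond it. Let $V/2$ be a Lipschitz constant of $f$.

*Step 1: $N\ge2$.* Otherwise we may take $f$ nondecreasing on $[0,\infty)$, so that $u(0,t)=\max_{y\ge0}[f(y)-y^2/4t]$. A maximizer $y>0$ at time $t_1$ would give $u(0,t_2)>u(0,t_1)$. Hence $u(0,t_1)=f(0)$. Since $u(0,\cdot)$ is nondecreasing, it is constant on $[0,t_1]$, a contradiction.

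*Step 2: the last monotone piece.* Let $s<t_1$ and $r>V(t_1-s)$. By Lemma 1(a), the function $u(\min(\cdot,r),s)$ is again a counterexample. Minimality and Lemma 1(a) give

$$\operatorname{Alt}(u(\cdot,s);[0,r])=\operatorname{Alt}(u(\cdot,s);[0,\infty))=N. \tag{18}$$

Alternating sequences persist for nearby times. The direction of the last monotone piece is therefore the same for all $s\in[0,t_1)$, and we take it to be upward. For the same reason, the set

$$\Omega=\{(x,s):\ x>0,\ 0\le s<t_1,\ \operatorname{Alt}(u(\cdot,s);[0,x])=N\}$$

is relatively open. If $(x,s)\in\Omega$, then $u(\cdot,s)$ is nondecreasing on $[x,\infty)$, and so

$$u(x,t)=\max_{y\ge x}\Big[u(y,s)-\frac{(y-x)^2}{4(t-s)}\Big]\qquad\text{for all }t>s. \tag{19}$$

By (18) and continuity, $u(\cdot,t_1)$ is nondecreasing on $[0,\infty)$. Hence (19) also holds for $(x,s)=(0,t_1)$.

*Step 3: following a characteristic backward.* Fix $x>0$. We claim that there is a line $w(s)=x+v(t_2-s)$, with $v\ge0$, such that

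$$(w(s),s)\in\Omega\quad\text{and}\quad u(w(s),s)=u(x,t_2)+\frac{v^2}{4}(t_2-s)\qquad\text{for }0\le s<t_1. \tag{20}$$

Choose $s_0<t_1$ with $V(t_1-s_0)<x$. Let $w(s_0)$ be a maximizer in (19) with $s=s_0$ and $t=t_2$. This defines $v$. Then (20) holds on $[s_0,t_1)$, by (18) and because segments of an optimal line are optimal.

Let $s_*$ be the infimum of the times down to which (20) holds. Put $w_*=w(s_*)$ and $c=u(w_*,s_*)$. By continuity, the identity in (20) holds at $s_*$, and $u(\cdot,s_*)$ is nondecreasing on $[w_*,\infty)$.

Suppose that $(w_*,s_*)\notin\Omega$. Then $w_*$ is at the bottom of the last monotone piece. Since $N\ge2$, there is $z\in(0,w_*)$ with

$$u(z,s_*)>c,\qquad u(\cdot,s_*)\ge c\ \text{ on }[z,\infty).$$

For $s$ slightly larger than $s_*$ both inequalities persist, the second by (5). Also $w(s)>z$, and $u(w(s),s)\le c$ by (20).

Since $(w(s),s)\in\Omega$, there is an alternating sequence $x_0<\dots<x_N\le w(s)$ with

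$$u(x_{N-1},s)<u(x_N,s)\le u(w(s),s)\le c.$$

It follows that $x_{N-1}<z$. But then $x_0,\dots,x_{N-1},z,w(s)$ has $N+1$ alternating increments, contrary to (18). Hence $(w_*,s_*)\in\Omega$.

Now suppose that $s_*>0$. For $s'<s_*<s''$ close to $s_*$, openness gives $(w(s''),s')\in\Omega$. Formula (19) from time $s'$ then applies both at $(w_*,s_*)$ and at $(w(s''),s'')$.

Let $y$ be a maximizer for the first of these points. By (20), the broken line from $(y,s')$ through $(w_*,s_*)$ to $(w(s''),s'')$ attains the optimal value for the second. By strict convexity of the cost, this line is straight, so $y=w(s')$. Thus (20) extends below $s_*$, a contradiction. We conclude that $s_*=0$, which proves the claim.

*Step 4: letting $x\downarrow0$.* The speeds $v$ are bounded because $u$ is. By (20), any limit point $v_0$ satisfies

$$u(v_0(t_2-t_1),t_1)-\frac{v_0^2}{4}(t_2-t_1)=u(0,t_2).$$

If $v_0>0$, then (19) at $(0,t_1)$ gives $u(0,t)>u(0,t_2)$ for all $t>t_2$, contrary to the choice of $t_2$. So $v\to0$ and $w(0)\to0$. By (20), $\operatorname{Alt}(f;[0,r])=N\ge2$ for every $r>0$. This is impossible for a piecewise monotone function. ∎

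**Corollary 7.** *Almost surely, there is no $x$ for which $H(x,\cdot)$ is constant on a time interval of positive length.*

*Proof.* Suppose that $H(x,\cdot)$ is constant on $[t_1,t_2]$ with $0<t_1<t_2$. For rational $s\in(0,t_1)$, apply Lemma 6 to $H(x+\cdot,s)$, truncated far enough away not to affect $H(x,\cdot)$ up to time $t_2$. This function is Lipschitz by Lemma 1(b) and piecewise monotone by (17).

Letting $s\downarrow0$ shows that $H(x,\cdot)$ is constant on $[0,t_2]$. But $\Theta>0$ almost surely. By scaling and stationarity, this excludes all such $x$ and $t_2$ simultaneously. ∎

By Lemma 1(a), a flat piece of $H(\cdot,s)$ with $s>0$ would contradict the corollary. For each $s>0$, therefore, $H(\cdot,s)$ is almost surely strictly monotone between the points of its locally finite set $\mathcal X_s$ of extrema. Define $\kappa$ to be the intensity of $\mathcal X=\mathcal X_1$. By scaling, $\mathcal X_s$ has intensity $\kappa s^{-2/3}$. By (17),

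$$\kappa\le\liminf_{T\to\infty}\nu_T<\infty. \tag{21}$$

Moreover $\kappa>0$. Since $H(x,1)-W(x)$ is stationary, the vector $r^{-1/2}(H(-r,1),H(0,1),H(r,1))$ converges in law as $r\to\infty$ to $(G,0,G')$, with $G,G'$ independent standard Gaussians. So $H(\cdot,1)$ cannot be monotone almost surely.

### The constant

**Proposition 8.** *As $T\to\infty$, $\nu_T\to\kappa$.*

*Proof.* Fix $s\in(0,1)$ and $R\ge1$. Call a wall of time $T$ *regular* if

$$R^{-1}\le X'(0)-X(0)\le R,\qquad X'(s)-X(s)\le R,\qquad|X(s)-X(0)|\le R.$$

We first check that the intensity of irregular walls vanishes when $T\to\infty$ and then $R\to\infty$.

- By disjointness, each upper bound on $X'-X$ fails with intensity at most $1/R$.
- The lower bound fails with intensity at most $C\,E[N_T;\Delta_T<1/R]$. This is small by Proposition 5 and the Cauchy–Schwarz inequality.
- For the remaining walls with $X(0)\in[0,1]$, Lemma 2 gives $|X(s)-X(0)|\le2(\operatorname{osc}_{[0,R+1]}W)^{1/2}+o(1)$ outside a negligible event. This exceeds $R$ with small probability, and Cauchy–Schwarz applies again.

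Now fix $\Lambda>0$ and consider the regular walls with $X(s)\in[0,\Lambda]$. Their number is at most $R(\Lambda+2R)+1$. By Corollary 7 and compactness,

$$\Theta'=\min_{0\le x\le\Lambda}\ \max_{s\le t\le1}|H(x,t)-H(x,s)|>0.$$

Choose $D_0>0$, depending on $W$, such that $|H(x,t)-H(y,t)|\le\Theta'/2$ whenever $x\in[0,\Lambda]$, $|x-y|\le3\sqrt{D_0}$ and $s\le t\le1$.

With probability tending to one, each of our walls has $D(s)\ge D_0$. Otherwise Lemma 2, the constancy of the level, and (11) would give $\Theta'\le\Theta'/2+2T^{-\delta}$.

The two particles of a wall are neighbors at time $T$, so their scaled levels differ by $1/m$. Between them, $h^T(\cdot,s)$ departs from these levels by at least $D_0$. By (11), $H(\cdot,s)$ then has a local extremum in the open interval $(X(s),X'(s))$. These intervals are disjoint and lie in $[0,\Lambda+R]$.

With probability tending to one, the number of our walls is thus at most $\#(\mathcal X_s\cap[0,\Lambda+R])$. Since that number of walls is bounded, we may take expectations. The upper limit of the intensity of regular walls is at most

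$$\kappa s^{-2/3}\,\frac{\Lambda+R}{\Lambda}.$$

Let $\Lambda\to\infty$, then $R\to\infty$, then $s\uparrow1$. Together with (21), this proves the proposition. ∎

This is the first assertion of Theorem 1.

## 6 Size and shape of a typical domain

Let $J$ be a bounded interval, and let $\Xi_T(J)$ be the number of walls with $X(1)\in J$. Almost surely the endpoints of $J$ are not in $\mathcal X$.

At a point of $\mathcal X$, the function $H_1$ is strictly increasing on one side and strictly decreasing on the other. By (11), with probability tending to one, each point of $\mathcal X\cap J$ has a wall with both particles at distance $o(1)$ from it. In particular $\Xi_T(J)\ge\#(\mathcal X\cap J)$ with probability tending to one.

By Proposition 8, the expectations of these two counts agree in the limit. Hence

$$E\,\big|\Xi_T(J)-\#(\mathcal X\cap J)\big|\to0. \tag{22}$$

So, with probability tending to one, there are no other walls in $J$. The domains then correspond one to one with the monotone pieces of $H_1$.

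**Proof of Theorem 2.** The statements about $\mathcal X$ were proved in Section 5. Being stationary, $\mathcal X$ is unbounded in both directions whenever it is nonempty, so each of its points has a successor.

Within a domain, the number of particles in a subinterval is the absolute increment of $h$. The correspondence above and (11) therefore show that $(L/\ell,M/m,F)$ is close to the right side of (4), for every domain whose left wall has $X(1)\in[0,1]$.

Sum a bounded uniformly continuous test function over these domains. The sum differs by $o(1)$ in probability from the corresponding sum over $\mathcal X\cap[0,1]$, and it is uniformly integrable by (22). Taking expectations and dividing by $E\,\Xi_T([0,1])\to\kappa$ gives (4). ∎

**End of the proof of Theorem 1.** The configuration at time $T$ is ergodic under translations, being a factor of independent variables. Since $n(T)>0$ for large $T$, the intervals whose lengths define $L$ cover the whole line. They cover a bond twice if it lies between the two particles of a wall, and once otherwise. Thus

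$$n(T)\,\langle L\rangle_T=1+P(\text{a given bond lies inside a wall}). \tag{23}$$

Take the bond at scaled position $0$, and fix $\eta>0$. Since $H_1$ has no flat piece, with probability tending to one there are particles within distance $\eta$ on both sides of the bond. If the bond then lies inside a wall, we have $\Xi_T([-\eta,\eta])\ge1$. This has probability at most $2\eta\kappa+o(1)$. As $\eta$ is arbitrary, the right side of (23) tends to $1$. ∎

## 7 Conclusion

The mean domain length is asymptotic to $\kappa^{-1}(\rho t^2)^{1/3}$. This confirms the exponent predicted in [5] and shows that the value $7/12$ of [6, 7] is not the asymptotic one. The limit law has no atom at zero, so domains on any scale $o(t^{2/3})$ form a vanishing fraction of the total. The constant $\kappa$ is the density of extrema of the solution of (3) at time one; we have no closed form for it.

A typical domain contains of order $t^{1/3}$ particles. Its average internal spacing $L/M$ is therefore of order $t^{1/3}$, in agreement with the same-species spacing measured in [6].

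The integrated profile within a domain has a scaling limit in the variable $x/L$, given by (4). Any boundary layer of width $o(t^{2/3})$ holds a vanishing fraction of the domain's particles.

For the mean gap between unlike neighbors, (23) gives $\langle l_{AB}\rangle_t=o(t^{2/3})$. Our argument does not determine the exponent of this gap or the widths of the boundary layers.
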